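# Identifying the localized fraction of vulcanized matter with the percolation probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A microscopic model of vulcanized matter, with repulsive particles and permanent random links obeying Deam-Edwards statistics, is analyzed without perturbation theory or a replica limit. Its order-parameter correlators of every order are shown to reduce exactly to percolation connectedness functions. In three or more dimensions, when the repulsion nearly or exactly balances the link-induced attraction, an amorphous solid state is proved to exist, and its localized fraction is proved to equal the percolation probability. At exact balance this holds at every density above the percolation threshold. In two dimensions the order parameter of the balanced model with smooth links vanishes, even when the links percolate.

## I. Introduction and overview

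A liquid that is given enough permanent random links is expected to become an amorphous solid, in which a fraction $Q$ of the particles is localized about random positions [1]. This is the vulcanization transition (VT). The same links define a percolation problem, in which a fraction $\theta$ of the particles belongs to an infinite cluster.

Mean-field theory gives $Q$ the form found in random-graph percolation [2], and the exponents of the two transitions agree at first order in $6-d$ [3]. Peng, Goldbart and McKane [4] extended this agreement to all orders, by matching the long-wave-length two- and three-point vertex functions in the liquid and critical states. Janssen and Stenull [5] independently obtained a common renormalization-group equation, and inferred the scaling of the order parameter from it. Later work treated Goldstone fluctuations [6] and the shear modulus [7]; for a recent review, see Ref. [8]. These treatments rest on replicas and on expansions or scaling arguments. To our knowledge, the existence of the amorphous solid state has not been proved for interacting particles in finite dimension.

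The main result of this paper is such a proof for $d\ge3$, together with the identity $Q=\theta$. For a family of interacting models the identity holds at every density above threshold, so it fixes the location of the VT and the amplitude of $Q$ as well as its exponent. We also give a nonperturbative counterpart of the result of Ref. [4], valid for correlators of all orders and at all separations.

Connectivity does not by itself imply localization. Indeed, we prove that $Q=0$ in $d=2$, as predicted in Ref. [6].

We exploit the fact that Deam-Edwards statistics make thermal equilibrium a problem of inferring positions from links. For lattice spins valued in a compact group, with weak disorder on the Nishimori line, this viewpoint was used to prove ordering by Abbe et al. [9] and by Garban and Spencer [10]. Here the group is the noncompact Euclidean group, the links carry no directional information, and the network may be barely supercritical. Also related are the bounds on harmonic coordinates of percolation clusters in Ref. [11], and the reconstruction of geometric graphs of diverging degree in Ref. [12].

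## II. Microscopic model of the vulcanization transition

We use a finite-range version of the randomly linked particle model [13]. A graph $G$ specifies the number $m_{ij}$ of links between particles $i$ and $j$. In units of $k_BT$, the energy is

$$
H_G(X)=\sum_{i<j}\big[V(X_i-X_j)+m_{ij}\,U(X_i-X_j)\big]. \tag{2.1}
$$

The link weight $\Delta=e^{-U}$ is radial, continuous, nonincreasing, and positive precisely for $|x|<1$. An example is the finitely extensible spring $\Delta=(1-|x|^2)_+^2$.

Deam-Edwards statistics weight $G$ by its partition function, by an activity $z$ per particle, and by $\prod\mu^{m_{ij}}/m_{ij}!$, with $\mu>0$. Retain the integration variable $X$ of the partition function. The joint weight of $(G,X)$ then contains, for each pair, the factor

$$
e^{-W}\times e^{-\mu\Delta}\frac{(\mu\Delta)^{m_{ij}}}{m_{ij}!},\qquad W\equiv V-\mu\Delta. \tag{2.2}
$$

Thus $X$ is a Gibbs liquid with pair potential $W$, and, given $X$, the $m_{ij}$ are independent Poisson variables of mean $\mu\Delta(X_i-X_j)$. This defines the ensemble in infinite volume, where we take a translation-invariant state of density $\rho$. Particles carry independent uniform labels in $[0,1]$, which identify and order them.

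We assume that $W$ is radial, nonnegative, and zero for $|x|\ge1$, and we put

$$
a=z\int d^dx\,(1-e^{-W}).
$$

The liquid is dominated by a Poisson process of density $z$. The case $W=0$ will be called *balanced*. Its links form a Poisson random connection model, whose percolation threshold we denote by $z_c$. The balanced system is still an interacting one, since Eq. (2.1) contains the repulsion $V=\mu\Delta$.

Now quench $G$ and freeze the particles outside a cube $\Lambda$ of side $L$. Let the others equilibrate inside $\Lambda$ with weight $e^{-H_G}$, and denote this thermal average by $\langle\cdots\rangle$. Let $X^1,\dots,X^n$ be independent thermal samples, with $n\ge1$ an integer, and put $X^0=X$. By Eq. (2.2), the thermal measure is the conditional law of $X^0$ given $G$ and the frozen particles. Hence *the $n+1$ replicas are exchangeable, and each $(G,X^\alpha)$ has the law of $(G,X)$.* We write $\mathbb E$ for the average over everything.

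The order parameter [2,8] is

$$
\Omega_L(\hat k)=\frac1{\rho|\Lambda|}\,\mathbb E\sum_{j\in\Lambda}\exp\Big(i\sum_{\alpha=0}^nk^\alpha\cdot X_j^\alpha\Big),\qquad \hat k\ne\hat0,\quad\sum_\alpha k^\alpha=0. \tag{2.3}
$$

The localized fraction $Q$ is its value when first $L\to\infty$ and then $\hat k\to\hat0$.

For a continuous, compactly supported function $f$ of the $N-1$ separations $X^0_{i_b}-X^0_{i_1}$, define

$$
\begin{aligned}
C_L(f,t)&=\frac1{|\Lambda|}\,\mathbb E\sum_{i_1,\dots,i_N\in\Lambda}f\,\prod_{\alpha=1}^n\mathbf 1\big[\operatorname{diam}\{X^\alpha_{i_1},\dots,X^\alpha_{i_N}\}\le t\big],\\
\tau(f)&=\mathbb E\sum_{i_1,\dots,i_N:\ X_{i_1}\in[0,1]^d}f\;\mathbf 1[i_1,\dots,i_N\text{ lie in one cluster}],
\end{aligned}
$$

with sums over distinct particles. The first quantity is the $N$-point correlator of the replicated density, with replicas $1,\dots,n$ integrated over a window of size $t$. Taking $t\to\infty$ after $L\to\infty$ is the real-space form of sending their wave vectors to zero through the higher replica sector. The second quantity is the $N$-point connectedness function.

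We shall prove the following statements.

**Result 1.** If there is almost surely at most one infinite cluster, then for all $N\ge2$ and $n\ge1$,

$$
\lim_{t\to\infty}\limsup_{L\to\infty}|C_L(f,t)-\tau(f)|=0. \tag{2.4}
$$

If $\theta=0$ and $a\le1/2$, then $\Omega_L(\hat k)\to0$.

**Result 2.** Let $d\ge3$ and $z>z_c$. There is an $a_0>0$ such that, for every $W$ with $a\le a_0$, there is a unique infinite cluster $\mathcal C$, and

$$
\sup_{L\ge1}\frac1{|\Lambda|}\,\mathbb E\sum_{i\in\Lambda\cap\mathcal C}|X_i^1-X_i^0|^s<\infty\quad\text{for all }s\ge1, \tag{2.5}
$$

$$
\limsup_{L\to\infty}|\Omega_L(\hat k)-\theta|\le C_n\,\hat k\cdot\hat k. \tag{2.6}
$$

In particular $Q=\theta>0$, and all moments of the localization length on $\mathcal C$ are finite.

**Result 3.** If $d=2$, $W=0$ and $\sqrt\Delta$ is Lipschitz, then $\Omega_L(\hat k)\to0$ for every $z$.

## III. Establishing the correspondence between localization and percolation

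### A. Overall strategy

The main task is to show that two typical embeddings of the same infinite cluster, which agree far away, are close to one another. We proceed in four steps.

(i) We show that finite clusters are delocalized, because each can be exchanged with its many copies.

(ii) We show that distance along the links of the infinite cluster approximates Euclidean distance at large scales.

(iii) We use this to attach local frames to the particles, whose relative placements are determined by $G$ up to an error $\delta$. Averaging the frames over a region $M$ times larger reduces the strain error by nearly $M^{-d/2}$, while lengths grow by $M$. For $d\ge3$ the absolute error therefore decreases.

(iv) We sum the errors over all scales.

Below, $B(y,t)$ is a Euclidean ball, $d_G$ is the graph distance, and $G[i,t]$ is the ordered subgraph induced within graph distance $t$ of $i$.

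For $a\le1/2$ we shall need the following mixing property.

**(M)** Conditioning on the network outside $B(y,2t)$ changes the probability of an event inside $B(y,t)$ by at most $Ce^{-ct}$, where $C$ and $c$ depend only on $z$ and $d$.

This follows from the construction of Ref. [14]. Particles are proposed at rate $z$ and have unit exponential lifetimes. A living proposal at displacement $x$ is an ancestor of a new one with probability $1-e^{-W(x)}$, and a proposal is accepted if none of its ancestors was. The mean number of ancestral chains of length $m$ from a ball $B$ is $z|B|a^m$, and each step has length at most one.

This gives (M), and also the uniqueness and Euclidean invariance of the state. It further shows that the liquid in $B$ coincides with a Poisson process except with probability at most $z|B|a$.

### B. Delocalization of the finite clusters

The *type* of a particle is the isomorphism class of its cluster, rooted at that particle. Let $\mathcal A$ be the class of particles of one finite type whose clusters lie within $\Lambda$. Any two members of $\mathcal A$ are related by an automorphism of $G$ that moves only their clusters. Such an automorphism preserves the thermal measure.

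To prove Eq. (2.4), take $f\ge0$. A tuple lying in one cluster satisfies all the window constraints once $t$ exceeds its graph diameter. Such tuples therefore contribute $\tau(f)$ in the limit.

In any other tuple, some member $i$ lies in a finite cluster that omits another member $j$. Discard the tuples for which this cluster has more than $b$ links, or leaves $\Lambda$, or has $|\mathcal A|<\epsilon|\Lambda|$. There are finitely many types with at most $b$ links, and local particle numbers have all moments. The discarded contribution therefore vanishes when $L\to\infty$, then $\epsilon\to0$, then $b\to\infty$.

For the remaining tuples, average over the members of $\mathcal A$ outside the cluster of $j$. This gives

$$
\big\langle\mathbf 1[|X_i-X_j|\le t]\big\rangle\le\frac{\langle N_{\max}\rangle}{\epsilon|\Lambda|-b-1},
$$

where $N_{\max}$ is the largest number of particles in a ball of radius $t$ centered in $\Lambda$. Poisson domination gives $\mathbb EN_{\max}^2=o(|\Lambda|^2)$. The Cauchy-Schwarz inequality then yields Eq. (2.4).

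The same symmetry gives, for $k\ne0$ and $a\le1/2$,

$$
\mathbb E\sum_{j\in\mathcal A}\big|\langle e^{ik\cdot X_j}\rangle\big|\le\mathbb E\Big|\sum_{j\in\mathcal A}e^{ik\cdot X^0_j}\Big|=o(|\Lambda|). \tag{3.1}
$$

The last step holds because the type is a local property. Up to boundary terms, the sum has mean $O(L^{d-1})$ by translation invariance and variance $O(L^d)$ by (M).

In Eq. (2.3), some $k^\alpha$ with $\alpha\ge1$ is nonzero. Summing over types with at most $b$ links and letting $b\to\infty$, we find that finite clusters make no contribution to $\Omega_L$ as $L\to\infty$. This proves Result 1.

### C. Geometry of the infinite cluster

From here through Sec. III F, $d\ge3$ and $z>z_c$. At scale $\ell$, call a particle *long* if its cluster has at least $\ell$ members. Let $\mathcal N(y)$ be the set of long particles in $B(y,10\ell)$. The point $y$ is *$\ell$-regular* if:

- any two members of $\mathcal N(y)$ are within graph distance $K\ell$;
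- $|\mathcal N(y)|\le K\ell^d$, and at least $\ell^d/K$ members lie in $B(y,\ell/10)$.

Suppose that all points of the segment between two long particles are regular. Chaining overlapping sets $\mathcal N(y)$ along it gives

$$
d_G(j,j')\le K(|X_j-X_{j'}|+2\ell). \tag{3.2}
$$

We now establish the following property for small $a$.

**(R)** For some $K$ and every $q$, all points of $B(0,\ell)$ are $\ell$-regular with probability $1-O(\ell^{-q})$.

Our input is the slab theorem of Ref. [15]. It states that a Poisson random connection model with a radial, nonincreasing, finite-range connection function, at any supercritical density, has an infinite path in a sufficiently thick slab $\mathbb R^2\times[0,L_0]^{d-2}$.

First take $W=0$. Split the particles into independent *base* and *extra* processes, the former having density $z'\in(z_c,z)$.

*Connections within a layer.* We claim that there are constants $h,A_0,c>0$ with the following property for all large $t$. Particles placed at any $x,y$ in the layer $0\le x_1\le1$, with $|x-y|\le t$, are joined inside $B(x,A_0t)$ with probability at least $c$. The joining path uses only extra particles in $0<x_1<h$ and base particles in $1<x_1<h$.

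To see this, stack percolating slabs along the $x_1$ direction. Orient their plane perpendicular to that direction and parallel to the transverse part of $y-x$. With probability at least $c$, a slab contains a base path whose planar projection starts within distance one of the origin and ends on first reaching distance $t$. Selecting the path by its labels makes its law rotation invariant.

Let $\gamma_1,\gamma_2$ be such projections from two slabs, with end-to-end vectors $b_1,b_2$. The map $(s_1,s_2)\mapsto\gamma_1(s_1)-\gamma_2(s_2)$ induces a map of degree $\pm1$ to the torus $\mathbb R^2/(\mathbb Zb_1+\mathbb Zb_2)$, which is therefore onto. Thus the set of $v$ for which $\gamma_1$ meets $v+\gamma_2$ has area at least $|b_1\wedge b_2|$.

The mean of this area is at least $ct^2$, and the set lies in $|v|\le2t+2$. Consequently there is a length $\lambda\in[ct,2t+2]$ such that the curves meet with probability at least $c$ whenever $|v|=\lambda$.

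Write the planar displacement from $x$ to $y$ as a fixed number of steps of length $\lambda$, and use two fresh slabs for each step. With probability bounded below, we obtain a chain of paths with a bounded number of gaps, each of bounded size. Extra particles bridge all these gaps with probability bounded below. This proves the claim.

*Merging of long paths.* We adapt the layer argument of Ref. [16]. Suppose that two paths in $B(0,br)$ cross a given layer of thickness $r/(3d)$. Fix their starting particles, and reveal the layer in slices of thickness $h$.

For both clusters to continue within $B(0,br)$, each must link to a particle in the first unit of the next slice. Given that they do, two such particles are both base particles with probability at least $(z'/z)^2$. The preceding claim then joins them with probability at least $c$, using independent ingredients.

Thus the conditional probability of continuing without merging is at most $1-c$ per slice. Summing over starting particles, we find that all such pairs of paths are joined within $B(0,Ar)$, except with probability $Cr^{2d}e^{-cr}$. Here $A$ is independent of $r$.

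Call a path a *strand* if it stops when its diameter first reaches $r$. Every strand starting in $B(0,10dr)$ crosses one of a bounded number of coordinate layers of thickness $r/(3d)$.

Now apply the claim in order $r$ disjoint layers parallel to $(1,\dots,1)$. With probability tending to one, this supplies a path from near $-20dr(1,\dots,1)$ to near $20dr(1,\dots,1)$. It crosses all those coordinate layers, and stays in $B(0,br)$ for a suitable constant $b$. All the strands are therefore joined to it.

*Coarse graining.* Tile space with cubes of side $r$. Call the cube centered at $y$ *open* if:

- a strand starts in it;
- all strands starting in $B(y,10dr)$ are joined within $B(y,Ar)$;
- $B(y,Ar)$ holds at most $2z|B(y,Ar)|$ particles.

For $W=0$ a cube is open with probability tending to one as $r\to\infty$. Fix $r$ large, and then choose $a_0\le1/2$ so small that this probability stays near one for $a\le a_0$. By (M), it stays near one when conditioned on distant cubes. The domination theorem of Ref. [17] then shows that the open cubes contain a Bernoulli site percolation of density as near one as we wish.

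Let $I$ be the infinite cluster of that percolation. We use three standard facts [16,18], which hold in $B(0,20\ell)$ with probability $1-O(\ell^{-q})$ for every $q$:

- components of the complement of $I$, with diagonal adjacency, have diameter at most $\log^2\ell$;
- cubes of $I$ are joined within $I$ by paths of length $O(\ell)$;
- every ball of radius $\ell/20$ contains at least $c\ell^d$ cubes of $I$.

Strands starting in adjacent open cubes are at bounded graph distance. Also, with the same probability, every ball of radius $\log^3\ell$ in this region holds fewer than $\ell$ particles. A long particle therefore leaves such a ball in at most $\ell$ steps, and on the way it starts a strand in a cube of $I$. These facts, together with Poisson domination, give (R).

*Consequences.* The sets $\mathcal N(0)$ at successive regular scales $\ell$ and $2\ell$ overlap. Hence there is exactly one infinite cluster $\mathcal C$, and it contains $\mathcal N(0)$ with probability $1-O(\ell^{-q})$.

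The graph distance between the particles of $\mathcal C$ nearest to $x$ and to $y$ is stationary and subadditive, and it is integrable by (R). Kingman's subadditive ergodic theorem, (M) and isotropy give it a deterministic growth rate $\kappa\ge1$, independent of direction. Apply this to a finite net of points, and use (R) at the scale of the net. For any fixed $b,\epsilon>0$ we obtain, with probability tending to one,

$$
\big|d_G(j,j')-\kappa|X_j-X_{j'}|\big|\le\epsilon\ell\quad\text{for all }j,j'\in\mathcal C\cap B(0,b\ell). \tag{3.3}
$$

We enlarge $K$ so that $K\ge10\kappa$, and put $J=6K^2$.

### D. Local frames and their construction at the initial scale

An *embedding* of an ordered graph is a locally finite placement of its vertices in which all links have length at most one.

An *$(\ell,\delta,p)$ frame system* is a measurable rule that inspects the embedded graph $G[i,J\ell]$. It either declares $i$ *bad*, or declares it *good* and assigns it an isometry $g_i$ of $\mathbb R^d$. Particles that are not long are always bad. We require four properties.

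**(F1)** Applying an isometry $S$ to the embedding preserves goodness and replaces $g_i$ by $Sg_i$.

**(F2)** The point $Y_i=g_i(0)$ satisfies $|Y_i-X_i|\le\ell$.

**(F3)** Let $X,X'$ be any two embeddings of one graph, and put $T_i=g_i'g_i^{-1}$. If $i$ and $j$ are good in both and $d_G(i,j)\le K\ell$, then $|T_i-T_j|\le\delta$ on $B(X_i,\ell)$.

**(F4)** The probability that $B(0,\ell)$ contains a bad long particle is at most $p$.

Property (F3) is deterministic. Since $T_iY_i=Y_i'$, property (F2) gives

$$
|T_iX_i-X_i'|\le2\ell. \tag{3.4}
$$

Any measurable choice of frame can be made to obey (F1). To do so, put the embedding in standard position, using its first affinely independent $d+1$ vertices. Then make the choice and transform back.

We first show that, for any $\epsilon',p>0$, an $(\ell,\epsilon'\ell,p)$ system exists for all large $\ell$. Declare a long particle $i$ good if two conditions hold:

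- the inequality (3.3) holds for all pairs in $G[i,2K\ell]$;
- every point of $B(X_i,\ell)$ is within $\ell/(10d)$ of a particle of $G[i,K\ell]$.

Section III C gives (F4).

For each rooted ordered graph that admits a good embedding, fix one such embedding $Z$, with $Z_i=0$. On $G[i,2K\ell]$, pair distances in $Z$ and in any good $X$ differ by at most $2\epsilon\ell$. The second condition supplies a well-conditioned simplex of size $\ell$. Trilateration from it gives an isometry $g_i$ with $g_iZ_j=X_j+O(\epsilon\ell)$ on $G[i,2K\ell]$.

If $d_G(i,j)\le K\ell$, then both $T_i$ and $T_j$ carry $X$ to $X'$ on $G[i,K\ell]$, up to $O(\epsilon\ell)$. For small $\epsilon$, this proves (F2) and (F3).

### E. Improvement of the frames under a change of scale

The central step is the following statement. *Fix $q$. If $M$ is sufficiently large, $M\le\ell$ and $M^6\delta\le\ell$, then an $(\ell,\delta,p)$ system yields a system with parameters*

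$$
\big(M\ell,\;\;M^{-1/4}\delta,\;\;CM^{2d}p^2+M^{-2q}\big). \tag{3.5}
$$

Put $R=M\ell$. Constants in this subsection are independent of $M,\ell,\delta,p$ and of the given system. Let $\omega$ be a fixed smooth radial probability density on the unit ball, rescaled to radius $R$.

We shall often use two elementary facts. An affine map bounded by $\eta$ on a ball of radius $t$ has gradient at most $\eta/t$. If $\mathrm{id}+v$ is an isometry, the symmetric part of $\nabla v$ is $O(|\nabla v|^2)$.

*1. A local strain field.* Call $y$ *clean* if it is $\ell$-regular and all of $\mathcal N(y)$ is good. Take a Lipschitz function $\chi\ge0$ equal to one on $[0,3]$ and zero beyond $4$. For good $j$, and for $x$ within $\ell$ of a clean point $y$, define

$$
\psi_j(x)=\frac{\chi(|Y_j-x|/\ell)}{\sum_{j'\ \rm good}\chi(|Y_{j'}-x|/\ell)}.
$$

Only members of $\mathcal N(y)$ contribute, and the denominator is at least $\ell^d/K$. Hence $\sum_j|\nabla\psi_j|=O(1/\ell)$.

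For $j,j'\in\mathcal N(y)$, consider the ordered graph induced on $G[j,J\ell]\cup G[j',J\ell]$, with $j$ and $j'$ marked. Fix an embedding $Z$ of it in which both are good, depending only on this marked graph. Define

$$
h_{jj'}=g_j(Z)^{-1}g_{j'}(Z),\qquad \mathrm{id}+e_{jj'}=g_j\,h_{jj'}\,g_{j'}^{-1}.
$$

Applying (F3) to $(Z,X)$ shows that $e_{jj'}=O(\delta)$ within distance $O(\ell)$ of $y$. Because $h_{jj'}$ depends only on the graph, any two embeddings in which $j,j'$ are good obey the exact relation

$$
\mathrm{id}+e'_{jj'}=T_j\,(\mathrm{id}+e_{jj'})\,T_{j'}^{-1}. \tag{3.6}
$$

For $|w|\le\ell$, define

$$
\sigma(y,w)=\sum_{j,j'}\psi_j(y+w)\,\psi_{j'}(y)\;\frac w\ell\cdot e_{jj'}(y)
$$

if $y$ is clean, and $\sigma=0$ otherwise. This field is $O(\delta)$, has Lipschitz constant $O(\delta/\ell)$ in $w$, and depends only on the network within $O(\ell)$ of $y$. By Euclidean invariance, its mean is a function $\bar\sigma(|w|)$.

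*2. Goodness at the new scale.* Treat $G[i,JR]$ as a network in its own right. Declare $i$ good at scale $R$ if the following hold in that network.

**(G1)** All points of $B(X_i,4KR)$ are $\ell$-regular.

**(G2)** The particles of $G[i,5K^2R]$ that are bad at scale $\ell$ lie within graph distance $C_0\ell$ of one another, where $C_0=5K(J+2)$.

**(G3)** For all $x\in B(X_i,3KR)$ and $|w|\le\ell$,

$$
\big|(\omega*\sigma(\cdot,w))(x)-\bar\sigma(|w|)\big|\le M^{-4/3}\delta.
$$

By Eq. (3.2), every $\mathcal N(y)$ with $y\in B(X_i,4KR)$ lies in $G[i,4K^2R+2K\ell]$. The frames that we use are therefore unaffected by the truncation to $G[i,JR]$.

We now verify (F4). By (R) and $M\le\ell$, all of $B(0,JR)$ is $\ell$-regular, except with probability smaller than any power of $M$. On this event (G1) holds for every long particle in $B(0,R)$, and $\sigma$ may be computed in the full network.

If (G2) fails, two of $O(M^d)$ covering balls of radius $\ell$ contain bad long particles and have centers more than $3(J+2)\ell$ apart. By (M), this has probability at most $CM^{2d}(p^2+e^{-c\ell})$.

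For (G3), divide the convolution into $O(M^d)$ cells of side $\ell$, each contributing $O(M^{-d}\delta)$. Group the cells into a bounded number of well-separated families. By (M), each family can be coupled to independent variables with error $CM^de^{-c\ell}$. Hoeffding's inequality then bounds the probability of a deviation $M^{-4/3}\delta/2$ by

$$
C\exp(-cM^{d-8/3})+CM^de^{-c\ell}.
$$

For $d\ge3$ this is smaller than any power of $M$. The Lipschitz bounds reduce (G3) to polynomially many values of $(x,w)$. This proves the probability stated in Eq. (3.5).

*3. Comparing two embeddings.* The rest of the argument is deterministic. Let $i$ be good at scale $R$ in both $X$ and $X'$. Write $S\approx T$ if $|S-T|=O(M^2\delta)$ on $B(X_i,5KR)$.

By (G2), the $X$-positions of the particles of $G[i,5K^2R]$ that are bad in either embedding lie in two balls of radius $C_0\ell$. Enlarge these radii by $(K+10)\ell$, and call the resulting balls *holes*. Let $D$ be $B(X_i,3KR)$ with the holes removed. For $y\in D$, every particle within graph distance $K\ell$ of $\mathcal N(y)$ is good in both embeddings.

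Two points $y,y'\in D$ can be joined, going around the holes, by a path of length $|y-y'|+O(\ell)$ within $B(X_i,4KR)$. Apply (F3) along this path. There are $O(M)$ steps, and each changes $T_j$ by $O(M\delta)$ on the large ball. Hence there is an isometry $T$ such that

$$
T_j\approx T\qquad\text{for all }j\in\mathcal N(y),\ y\in D. \tag{3.7}
$$

If $|y-y'|=O(\ell)$, the same argument shows that the corresponding maps differ by only $O(\delta)$ near $y$. Choosing $y$ within $O(\ell)$ of $X_i$, and using Eqs. (3.2) and (3.4), we also obtain $TX_i=X'_i+O(\ell)$.

Move $X'$ so that $T\approx\mathrm{id}$. Then every $y\in D$ is also clean in $X'$, and

$$
\sum_j|\psi_j'(x)-\psi_j(x)|=O(M^2\delta/\ell)\qquad\text{for }|x-y|\le\ell. \tag{3.8}
$$

Indeed, by Eq. (3.4), a particle of $\mathcal N(y)$ within $\ell/10$ of $y$ also belongs to $\mathcal N'(y)$. All of $\mathcal N'(y)$ is within graph distance $K\ell$ of that particle, and so is good in both embeddings. Property (F3) then gives $Y_j'=Y_j+O(M^2\delta)$ on $\mathcal N(y)\cup\mathcal N'(y)$, and Eq. (3.8) follows. Both sets of weights are supported on $\mathcal N(y)\cap\mathcal N'(y)$.

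Define the interpolating map

$$
\Phi(y)=\sum_j\psi_j(y)\,T_j(y).
$$

We say that an isometry $S$ *fits* $(X,X')$ over $B(x_0,t)$ if there is a set $F\subset B(x_0,t+R)$, omitting only a volume $O(\ell^d)$, with two properties. First, each $y\in F$ is clean in $X$, and all $j\in\mathcal N(y)$ are good in both embeddings and obey $T_j\approx S$. Second,

$$
\int_Fd^dy\;\omega(x-y)\,[\Phi(y)-S(y)]=O(M^{-1/3}\delta)\qquad\text{for }x\in B(x_0,t). \tag{3.9}
$$

Omitting a further volume $O(\ell^d)$ changes the integral by $O(M^{2-d}\delta)$. For $d\ge3$ this is within the allowed error.

*4. Existence of a fit.* We show that some $S\approx T$ fits over $B(X_i,2KR)$. Take $T=\mathrm{id}$, and put $v_j=T_j-\mathrm{id}$ and $u=\Phi-\mathrm{id}$ on $D$. In the holes set $u(y)=v_j(y)$, with $j$ taken from $\mathcal N(y')$ for some $y'\in D$ within $O(\ell)$ of $y$.

Since $v_j=O(M^2\delta)$ and $\nabla v_j=O(M\delta/\ell)$, expanding Eq. (3.6) gives

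$$
v_j(y)-v_{j'}(y)=e'_{jj'}(y)-e_{jj'}(y)+O(M^3\delta^2/\ell).
$$

Because $T_j$ is an isometry, we also have $(w/\ell)\cdot[v_j(y+w)-v_j(y)]=O(M^2\delta^2/\ell)$.

Multiply by $\psi_j(y+w)\psi_{j'}(y)$ and sum. Using Eq. (3.8) and $M^6\delta\le\ell$, we find, for $y,y+w\in D$,

$$
\frac w\ell\cdot[u(y+w)-u(y)]=\sigma'(y,w)-\sigma(y,w)+O(M^{-3}\delta). \tag{3.10}
$$

If either point is in a hole, both sides are $O(\delta)$. Such $y$ carry $\omega$-weight $O(M^{-d})$.

Now convolve with $\omega$ and use (G3) in both embeddings. The mean $\bar\sigma$ cancels, so $\bar u=\omega*u$ obeys

$$
\frac w\ell\cdot[\bar u(x+w)-\bar u(x)]=O(M^{-4/3}\delta).
$$

Dividing a segment into $\lceil4KM\rceil$ equal steps gives

$$
(x'-x)\cdot[\bar u(x')-\bar u(x)]=O(R\eta),\qquad\eta=M^{-1/3}\delta, \tag{3.11}
$$

for all $x,x'\in B(X_i,2KR)$.

Take $X_i$ as the origin and put $\tilde u=\bar u-\bar u(0)$. Equation (3.11) gives first $x\cdot\tilde u(x)=O(R\eta)$, and then $x'\cdot\tilde u(x)+x\cdot\tilde u(x')=O(R\eta)$. Let $x'$ run over $R$ times the coordinate unit vectors. This shows that $\tilde u(x)=\Gamma x+O(\eta)$ for a matrix $\Gamma$. Letting $x$ run over the same vectors shows that $\Gamma$ may be taken antisymmetric.

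Since $\Gamma=O(M\delta/\ell)$, the isometry $S(x)=\bar u(0)+e^\Gamma x$ satisfies $S(x)=x+\bar u(x)+O(\eta)$. Convolution with $\omega$ preserves affine maps, so $S$ obeys Eq. (3.9).

*5. The new frames.* For each rooted ordered graph $G[i,JR]$ that admits an embedding good at scale $R$, fix one such embedding $Z$, with $Z_i=0$. Define $g_i^{\rm new}$ to be the fit of $(Z,X)$ just constructed. Then $g_i^{\rm new}(0)=X_i+O(\ell)$, which gives (F2).

We claim that $T_i^{\rm new}$ fits $(X,X')$ over $B(X_i,(K+1)R)$. Move both embeddings so that their new frames equal the identity. Outside the holes due to $Z$, $X$ and $X'$, the maps $T_j^{Z\to X}$ and $T_j^{Z\to X'}$ are both $\approx\mathrm{id}$, and

$$
T_j^{X\to X'}=T_j^{Z\to X'}\big(T_j^{Z\to X}\big)^{-1}.
$$

Expand this product, and use Eq. (3.8) for the pair $(Z,X)$. The result is

$$
\Phi^{X\to X'}-\mathrm{id}=(\Phi^{Z\to X'}-\mathrm{id})-(\Phi^{Z\to X}-\mathrm{id})+O(M^4\delta^2/\ell).
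$$

The remainder is $O(M^{-2}\delta)$, and each of the other two terms on the right obeys Eq. (3.9). This proves the claim.

Finally, let $i$ and $i'$ both be good at scale $R$ in both embeddings, with $d_G(i,i')\le KR$. By Eq. (3.2), their truncated networks give the same sets $\mathcal N(y)$, and hence the same $\Phi$, on $B(X_i,2R)$. Thus $T_i^{\rm new}$ and $T_{i'}^{\rm new}$ both fit over $B(X_i,R)$.

Their difference is affine and $O(M^2\delta)$. Subtracting the two instances of Eq. (3.9), and restoring the omitted volume, shows that it is $O(M^{-1/3}\delta)$ on $B(X_i,R)$. For large $M$ this is at most $M^{-1/4}\delta$. This is (F3), and Eq. (3.5) is proved.

### F. Summation over scales and localization of the infinite cluster

Fix $q\ge3d$, and then a large $M_0$. Section III D supplies an initial system with $\ell_0\ge M_0$, $M_0^6\delta_0\le\ell_0$ and $p_0=M_0^{-q}$. Define

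$$
M_{\nu+1}=M_\nu^{11/10},\qquad\ell_{\nu+1}=M_\nu\ell_\nu,\qquad\delta_{\nu+1}=M_\nu^{-1/4}\delta_\nu,\qquad p_\nu=M_\nu^{-q}.
$$

The conditions $M_\nu\le\ell_\nu$ and $M_\nu^6\delta_\nu\le\ell_\nu$ propagate. Since $2q-2d>11q/10$, Eq. (3.5) yields an $(\ell_\nu,\delta_\nu,p_\nu)$ system at every level $\nu$. Moreover $\ell_\nu=\ell_0(M_\nu/M_0)^{10}$, and $M_\nu^2\delta_\nu$ decreases by a factor $M_\nu^{-1/20}\le1/2$ at each step.

Call $i\in\mathcal C$ *safe* at level $\nu$ if it is good at level $\nu+1$ and all of $G[i,5K^2\ell_{\nu+1}]$ is good at level $\nu$. A unit cube contains an unsafe particle of $\mathcal C$ with probability $O(M_\nu^{d-q})$. By the Cauchy-Schwarz inequality, the density of such particles is $O(M_\nu^{(d-q)/2})$.

Let $r_i=\ell_{\nu(i)}$, where $\nu(i)$ is the first level from which $i$ is always safe. Since $\ell_{\nu+1}=O(M_\nu^{11})$,

$$
\mathbb E\sum_{i\in\mathcal C\cap[0,1]^d}r_i^s<\infty\qquad\text{if }q>d+22s. \tag{3.12}
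$$

Now take $X=X^0$ and $X'=X^1$, and let $\nu_*$ be the larger of the two values of $\nu(i)$. For $\nu\ge\nu_*$ there are no holes. By Eq. (3.7) and step 5 of Sec. III E, the map $T_i^{\nu+1}$ is within $O(M_\nu^2\delta_\nu)$ of every $T_j^\nu$ with $j\in\mathcal N(y)$ and $|y-X_i|\le\ell_{\nu+1}$. We use this in two ways.

First, taking $j=i$ gives

$$
|T_i^{\nu+1}X_i-T_i^\nu X_i|\le CM_\nu^2\delta_\nu.
$$

Second, take $\nu$ large and $|y-X_i|=\ell_{\nu+1}$. Then $G[j,J\ell_\nu]$ consists of frozen particles, so $T_j^\nu=\mathrm{id}$. Hence $T_i^\nu X_i\to X_i$ as $\nu\to\infty$.

Summing over levels and using Eq. (3.4), we obtain

$$
|X_i^1-X_i^0|\le2\ell_{\nu_*}+C\sum_{\nu\ge\nu_*}M_\nu^2\delta_\nu\le3\max\{r_i(G,X^0),\,r_i(G,X^1)\}. \tag{3.13}
$$

This bound does not involve $L$. Both $(G,X^0)$ and $(G,X^1)$ have the law of the prepared network, and they have the same particles in $\Lambda$. As $q$ is arbitrary, Eq. (3.12) gives Eq. (2.5).

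In Eq. (2.3) the phase equals $\sum_{\alpha\ge1}k^\alpha\cdot(X_j^\alpha-X_j^0)$. Expand the exponential for $j\in\mathcal C$. The constant term gives $\theta$, and the linear term averages to zero by exchangeability. By Eq. (2.5), the remainder is at most $C_n\hat k\cdot\hat k$. Finite clusters contribute nothing, by Sec. III B. This proves Result 2.

### G. Absence of localization in two dimensions

We use a deformation argument of the Mermin-Wagner type [19]. By exchangeability we may assume $k^0\ne0$. For a square $P\subset\Lambda$ of side $b$, put

$$
A(P)=\mathbb E\sum_{j:\,X_j\in P}e^{ik^0\cdot X_j}\prod_{\alpha=1}^n\langle e^{ik^\alpha\cdot X_j}\rangle.
$$

The product has modulus at most one, and depends only on $j$, $G$ and the frozen particles.

Choose a vector $t$ with $k^0\cdot t=\pi$, and suppose that $P$ is at least $\sqrt L$ from the boundary. Take a logarithmic cutoff $\zeta$ that equals one on $P$ and zero outside $\Lambda$. Both $\sup|\nabla\zeta|$ and $\int|\nabla\zeta|^2$ can be made $O(1/\log L)$.

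For large $L$, the map $\varphi(x)=x+t\zeta(x)$ is a bijection of $\Lambda$ that fixes its exterior. The laws of $(G,X)$ and $(G,\varphi(X))$ differ by $o(1)$ in total variation, for two reasons:

- The positions are Poisson, so their squared Hellinger distance is at most $C\int|\nabla\zeta|^2$.
- Given the positions, the squared Hellinger distance between the link laws is at most the sum, over pairs, of the squared changes in $\sqrt{\mu\Delta}$. As $\sqrt\Delta$ is Lipschitz and of finite range, the mean of this sum is also at most $C\int|\nabla\zeta|^2$.

Particle counts in $P+t$ have bounded second moments under both laws, so $A(P+t)=-A(P)+o(1)$. On the other hand $|A(P+t)-A(P)|\le Cb$, because the two squares differ by an area $O(b)$. Hence $|A(P)|\le Cb+o(1)$.

Tiling $\Lambda$ gives $\limsup_L|\Omega_L|\le C/b$. Since $b$ is arbitrary, Result 3 follows.

## IV. Concluding remarks

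We have related vulcanization to percolation directly in a model of interacting particles. The integrated order-parameter correlators equal the connectedness functions. For the balanced models in $d\ge3$, the identity $Q=\theta$ holds at every $z\ne z_c$, and also at $z_c$ provided that $\theta(z_c)=0$. Any exponent, amplitude or scaling function defined through these quantities is therefore the same in the two problems, whenever it exists. The all-orders arguments of Refs. [4,5] compare only the primitive divergences, and, as Ref. [5] notes, do not determine scaling functions.

Two limitations remain. Away from balance, our allowed range $a\le a_0$ depends on $z$ and may shrink near the threshold. However, Secs. III D–F apply to any liquid with $a\le1/2$ that satisfies (R), so widening the range up to $a=1/2$ is purely a question about percolation. Also, our bounds do not determine how the localization lengths diverge at the transition, nor the behavior of the shear modulus.

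## References

1. R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. A **280**, 317 (1976).
2. P. M. Goldbart, H. E. Castillo and A. Zippelius, Adv. Phys. **45**, 393 (1996).
3. W. Peng and P. M. Goldbart, arXiv:cond-mat/9911048.
4. W. Peng, P. M. Goldbart and A. J. McKane, arXiv:cond-mat/0104212.
5. H.-K. Janssen and O. Stenull, arXiv:cond-mat/0103583.
6. P. M. Goldbart, S. Mukhopadhyay and A. Zippelius, arXiv:cond-mat/0405154.
7. X. Xing, S. Mukhopadhyay and P. M. Goldbart, Phys. Rev. Lett. **93**, 225701 (2004).
8. P. M. Goldbart, arXiv:2505.14954.
9. E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, arXiv:1706.08561.
10. C. Garban and T. Spencer, arXiv:2109.01617.
11. P. Dario, arXiv:1805.00902; S. Armstrong and R. Venkatraman, arXiv:2309.12900.
12. V. Dani, J. Díaz, T. P. Hayes and C. Moore, arXiv:2107.14323.
13. K. Broderix, M. Weigt and A. Zippelius, Eur. Phys. J. B **29**, 441 (2002); X. Mao, P. M. Goldbart, X. Xing and A. Zippelius, Phys. Rev. E **80**, 031140 (2009).
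14. P. A. Ferrari, R. Fernández and N. L. Garcia, Stoch. Proc. Appl. **102**, 63 (2002).
15. A. Faggionato and I. Hartarsky, arXiv:2507.03965; M. D. Penrose, arXiv:2508.11562, Theorem 1.1.
16. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 7 and 8.
17. T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).
18. P. Antal and A. Pisztora, Ann. Probab. **24**, 1036 (1996); J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields **104**, 467 (1996).
19. J. Fröhlich and C. Pfister, Commun. Math. Phys. **81**, 277 (1981); T. Richthammer, arXiv:math/0603140. For a planar non-recovery theorem on the lattice, see Ref. [9].
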